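# Optimal fractional response and linear response without transversality for hyperbolic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the SRB measure of a hyperbolic attractor responds to perturbations when it is tested against rough observables. For Sobolev observables we find the optimal Hölder exponent of the response. It is strictly larger than the exponent of Baladi, Kuna and Lucarini unless the logarithm of the Jacobian is cohomologous to a constant. For threshold observables $w\mathbf 1_{\{g>a\}}$ we give a necessary and sufficient condition for linear response. For every attractor and every $C^1$ function $g$, the condition holds at Lebesgue-almost every threshold $a$. We also decide, except in one borderline case, when linear response survives a quadratic tangency on a surface.

## 1. Results

### 1.1 Setting

Let $M$ be a smooth Riemannian manifold of dimension $d$. Only a neighbourhood of the attractor matters, so as in [BKL] we take $M$ compact.

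A *family* is a $C^{2+\beta}$ map $(t,x)\mapsto f_t(x)$, $0<\beta<1$, such that each $f_t$ is a diffeomorphism and $f=f_0$ has a transitive hyperbolic attractor $\Lambda$. The bundles $E^u,E^s$ have dimensions $d_u,d_s\ge1$. The parameter ranges over a small compact interval $I$ around $0$. We write $\Lambda_t$ for the continuation of $\Lambda$, $\rho_t$ for its SRB measure, and $\rho=\rho_0$.

Throughout, $1<p<\infty$ and $1/p+1/q=1$. Observables are real-valued, without loss of generality. Put
$$\varphi=-\log|\det Df|_{E^u}|,\qquad L=\log|\det Df|.$$

### 1.2 Previous results

Ruelle [R1] proved that $t\mapsto\rho_t(\theta)$ is differentiable for smooth $\theta$; see also [GL]. For discontinuous observables, the best results I know are those of Baladi, Kuna and Lucarini. Let
$$\mathcal J=\lim_n\inf_\Lambda|\det Df^n|^{1/n},\qquad \nu_s=\lim_n\sup_\Lambda\|Df^n|_{E^s}\|^{1/n},\qquad b_p(f)=\frac{|\log\mathcal J|}{p\,|\log\nu_s|},$$
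and let $\nu_u$ be the weakest expansion rate.

* **Fractional response** ([BKL, Theorem 2.1], as amended in the corrigendum). Suppose the $f_t$ are $C^3$ and satisfy $\nu_u^{-\beta}<\mathcal J^{1/p}$; this condition can be relaxed for smoother families. If $\theta\in H^r_p$ with $0<r<1/p$, then $t\mapsto\rho_t(\theta)$ is $\alpha$-Hölder for $\alpha<r-\sup_tb_p(f_t)$. For threshold observables this gives a positive exponent only when $\nu_s<\mathcal J$.

* **Linear response** ([BKL, Theorem 3.3]). Consider a $C^3$ family of $C^4$ maps, $w\in C^3$, and a regular value $a$ of $g\in C^4$. The response of $w\mathbf 1_{\{g>a\}}$ is differentiable if $\{g=a\}\cap\operatorname{supp}w$ is foliated by admissible stable leaves.

Porte [P] treated Dirac observables of Anosov maps under the same foliation hypothesis. Fu [F] recently studied the response of Bernoulli convolutions to Hölder and Sobolev observables, and asked what happens for SRB measures of Anosov maps.

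### 1.3 Sobolev observables

Define
$$N_t(\varepsilon)=\varepsilon^{-d}\,\big\|y\mapsto\rho_t(B(y,\varepsilon))\big\|_{L^q(M)},\qquad \sigma_p(I)=\limsup_{\varepsilon\to0}\ \sup_{t\in I}\frac{\log N_t(\varepsilon)}{|\log\varepsilon|}\ \ge0 .$$
Let $\sigma_p(\rho)$ be the same quantity for the single parameter $t=0$. It equals $(d-D_q)/p$, where $D_q$ is the lower $L^q$ dimension of $\rho$.

**Theorem A.** *Let $r>\sigma_p(I)$. Then each $\rho_t$ extends to a bounded functional on $H^r_p(M)$, and the following hold.*

1. *If $0<\alpha\le1$ and $\alpha<r-\sigma_p(I)$, then*
$$|\rho_t(\theta)-\rho_s(\theta)|\le C\|\theta\|_{H^r_p}|t-s|^\alpha\qquad(s,t\in I).$$
*If $r>1+\sigma_p(I)$, then $t\mapsto\rho_t(\theta)$ is $C^1$.*

2. *Suppose $\sigma_p(\rho)>0$ and $r<1+\sigma_p(\rho)$. There is a smooth flow $\Phi_t$ with the following property for all $c\in\mathbb R$, with at most one exception. For a residual set of $\theta\in H^r_p$, the SRB measures $\rho^c_t$ of $\Phi_{ct}\circ f_t\circ\Phi_{-ct}$ satisfy*
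$$\limsup_{t\to0}|t|^{-\alpha}|\rho^c_t(\theta)-\rho(\theta)|=\infty\qquad\text{for every }\alpha>r-\sigma_p(\rho).$$

Taking $f_t\equiv f$ in (2) shows that the exponent in (1) is optimal for every attractor with $D_q<d$.

To make the exponent explicit, let $m$ range over the invariant probability measures on $\Lambda$. Write $\operatorname{ent}(m)$ for the entropy, and set
$$\lambda^+(m)=-\int\varphi\,dm,\qquad \lambda^s(m)=\lim_n\frac1n\int\log\|Df^n|_{E^s}\|\,dm,$$
$$s_p(f)=\sup_m\ \frac{-\frac1p\int L\,dm-\frac1q\big(\lambda^+(m)-\operatorname{ent}(m)\big)}{|\lambda^s(m)|}.$$

**Theorem B.**

1. *$\sigma_p(I)\le\sup_{t\in I}s_p(f_t)$. Moreover, if $\sigma>s_p(f)$, then $\sigma_p(I)\le\sigma$ for small enough $I$.*
2. *If $Df|_{E^s}$ is conformal, in particular if $d_s=1$, then $\sigma_p(\rho)=s_p(f)$.*
3. *$s_p(f)\le b_p(f)$. The inequality is strict unless $L|_\Lambda$ is cohomologous to a constant.*

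Theorems A and B thus replace $r-b_p$ by $r-s_p$. They also remove the condition on $\nu_u$ and the restriction $r<1/p$.

### 1.4 Threshold observables

Let $g\in C^1(M)$, let $a\in\mathbb R$, and let $O\subset M$ be open. For continuous $u$ put $D_u(b)=\int_{\{g\le b\}}u\,d\rho$. For $0<\alpha\le 1$, consider two conditions on the *unperturbed* measure.

* $(F_\alpha)$: for every compact $Q\subset O$ there is $C_Q$ such that $\rho(Q\cap\{|g-a|\le\varepsilon\})\le C_Q\varepsilon^\alpha$ for all $\varepsilon>0$.
* $(S)$: for every $u\in C_c(O)$, the function $D_u$ is differentiable at $a$.

Condition $(S)$ implies $(F_1)$. Under $(S)$, the positive functional $\rho^a(u)=D_u'(a)$ is a Radon measure on $O$ carried by $\Lambda\cap\{g=a\}$.

Let $h_t:\Lambda\to\Lambda_t$ be the conjugacy given by structural stability. Put $\varphi_t=-\log|\det Df_t|_{E^u_t}|\circ h_t$. Let $V$ and $\dot\varphi$ be the derivatives of $h_t$ and $\varphi_t$ at $t=0$; they exist by Section 2. For $w\in C^1_c(O)$ put
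$$R_w(t)=\int_{\{g>a\}}w\,d\rho_t .$$

**Theorem C.**

1. *Under $(F_\alpha)$, we have $|R_w(t)-R_w(0)|\le C|t|^\alpha$.*

2. *Under $(S)$, the function $R_w$ is differentiable at $0$. If $f|_\Lambda$ is mixing, then*
$$R_w'(0)=\int w\,dg(V)\,d\rho^a+\int_{\{g>a\}}dw(V)\,d\rho+\sum_{k\in\mathbb Z}\operatorname{Cov}_\rho\big(w\mathbf 1_{\{g>a\}},\,\dot\varphi\circ f^k\big),$$
*and the series converges absolutely.*

3. *Both conditions are necessary when $a$ is a regular value of $g\in C^4$. More precisely, there is a family through $f$ for which the bound in (1), for all $w\in C_c^1(O)$, implies $(F_\alpha)$, and differentiability of all these $R_w$ at $0$ implies $(S)$.*

4. *Let $O=M$ and let $g\in C^1$ be arbitrary. Then $(S)$ holds for Lebesgue-almost every $a$, and $(F_\alpha)$ holds outside a set of zero $\alpha$-dimensional Hausdorff measure.*

So **linear response holds at almost every threshold, with no transversality assumption and no restriction on dissipation**. The exceptional set depends only on $f$ and $g$, not on the perturbation or the weight.

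Finally we treat a prescribed threshold. Both conditions are local, by partitions of unity, and they are trivial away from $\Lambda\cap\{g=a\}$. Call $z\in\Lambda\cap\{g=a\}$ a *quadratic tangency* if $g\in C^2$, $dg_z\ne0$, and $z$ is a nondegenerate critical point of $g|_{W^u(z)}$. Put
$$\underline d(z)=\liminf_{\varepsilon\to0}\frac{\log\rho(B(z,\varepsilon))}{\log\varepsilon}.$$

**Theorem D.** *Let $z\in\Lambda\cap\{g=a\}$.*

1. *If $dg_z|_{E^u}\neq0$, then $(S)$ holds near $z$.*
2. *If $z$ is a quadratic tangency, and either $d_u\ge3$ or $(d_u,d_s)=(2,1)$, then $(S)$ holds near $z$.*
3. *Let $d=2$ and let $z$ be a quadratic tangency. Near $z$, condition $(F_\alpha)$ holds if $\alpha<\underline d(z)-\frac12$ and fails if $\alpha>\underline d(z)-\frac12$. Condition $(S)$ holds if $\underline d(z)>\frac32$ and fails if $\underline d(z)<\frac32$.*

Admissible stable leaves are complementary to $E^u$. Hence the foliation hypothesis of [BKL, Theorem 3.3] implies the hypothesis of (1), and it excludes all tangencies.

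The value $3/2$ corresponds to stable dimension $1/2$. Ruelle [R2] proposed that threshold, heuristically, for the different problem of stable–unstable tangencies.

We do not decide the endpoint $\alpha=r-\sigma_p$ in Theorem A or the case $\underline d(z)=3/2$ in Theorem D. For nonconformal contraction, $s_p$ is only claimed to be an upper bound for $\sigma_p$.

**Method.** Following Ruelle [R1], we separate the motion of the attractor from the change of a Gibbs measure on a fixed symbolic space. At spatial scale $\varepsilon$, the first effect costs a factor $\varepsilon^{-1}$ and the second only $|\log\varepsilon|$, both relative to the local mass of the measure. Balancing the scale $\varepsilon$ against $|t|$ is the mollification idea of [BKL]. Pressure formulas for $L^q$ dimensions are classical in conformal multifractal analysis [Pe].

## 2. Variation of the Gibbs measures

Fix a Markov partition of $\Lambda$ of small diameter. It gives a transitive two-sided subshift $(\Sigma,T)$ and a coding $\pi_0:\Sigma\to\Lambda$. Put $\pi_t=h_t\circ\pi_0$. We identify functions on $\Lambda$ with their lifts by $\pi_0$.

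By [Bo, Chapter 4], $\rho_t=(\pi_t)_*\mu_t$, where $\mu_t$ is the Gibbs measure of $\varphi_t$. The pressure satisfies $P(\varphi)=0$, and $\rho$ is the unique equilibrium state of $\varphi$. We write $S_n$ for Birkhoff sums.

An *$n$-cylinder* fixes the coordinates $-n,\dots,n$. Let $\tau<1$ be a common hyperbolicity rate for the $f_t$. Every $n$-cylinder $Z$ satisfies $\operatorname{diam}\pi_t(Z)\le C\tau^n$.

**Lemma 1.** *The map $t\mapsto h_t$ is $C^2$ in the uniform topology, and $t\mapsto\varphi_t$ is $C^1$ into a Hölder space. There is $K$ such that, for every nonempty $n$-cylinder $Z$, the function $t\mapsto\mu_t(Z)$ is $C^1$ and*
$$|\partial_t\mu_t(Z)|\le K(n+1)\mu_t(Z),\qquad e^{-K(n+1)|t|}\le\frac{\mu_t(Z)}{\mu_0(Z)}\le e^{K(n+1)|t|}.\tag{1}$$

*Proof.* The conjugacy $h_t$ is the hyperbolic fixed point of $h\mapsto f_t\circ h\circ f^{-1}$ on $C^0(\Lambda,M)$. This map is $C^2$ in $(t,h)$, so the implicit function theorem gives the first claim.

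In exponential charts, the cocycle $Df_t(h_tx)$ is therefore $C^{1+\beta}$ in $t$, uniformly in $x$. Its unstable bundle is the fixed point of a contracting graph transform, so it depends smoothly on the cocycle in the uniform norm. Hence $t\mapsto\varphi_t(x)$ is $C^{1+\beta}$, uniformly in $x$.

Also, $h_t$ and $E^{u}_t,E^s_t$ are Hölder with uniform constants [KH, §19.1]. So the $\varphi_t$ are uniformly $\beta'$-Hölder for some $\beta'>0$. Comparing derivatives with difference quotients of step $s$ gives
$$|\partial_t\varphi_t(x)-\partial_t\varphi_t(y)|\le Cs^\beta+Cs^{-1}d(x,y)^{\beta'}.$$
Taking $s\asymp d(x,y)^{\beta'/(1+\beta)}$ shows that $\partial_t\varphi_t$ is bounded in a Hölder norm. It is continuous in $t$ in the uniform norm, hence in every weaker Hölder norm by interpolation. This proves the second claim.

Sinai's lemma [Bo, Lemma 1.6] replaces $\varphi_t$ by a cohomologous one-sided potential, through a bounded linear map of Hölder spaces. The associated transfer operator has a simple isolated leading eigenvalue with a positive eigenfunction [Ba, Chapter 1]. Perturbation theory then gives normalised potentials $A_t$ that are $C^1$ in $t$ in a Hölder norm. The one-sided Gibbs measures $\mu_t^+$ are $C^1$ in the dual norm.

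Let $v$ be the word of length $2n+1$ defining $Z$. Then $\mu_t(Z)=\mu_t^+(G_t)$, where $G_t(\omega)=\exp S_{2n+1}A_t(v\omega)$ if $v\omega$ is admissible, and $G_t(\omega)=0$ otherwise. Bounded distortion gives
$$\|G_t\|_{\text{Hölder}}\le C\mu_t(Z),\qquad\|\partial_tG_t\|_\infty\le C(n+1)\mu_t(Z).$$
The product rule yields the first estimate in (1). Integrating it yields the second. ∎

For bounded Borel $F:\Sigma\to\mathbb R$, let $\operatorname{osc}_nF(\omega)$ be the oscillation of $F$ on the $n$-cylinder containing $\omega$.

**Lemma 2.**

(a) *With $e_n=e^{K(n+1)|t|}$,*
$$|\mu_t(F)-\mu_0(F)|\le(e_n-1)\,\mu_0(|F|)+e_n\,\mu_0(\operatorname{osc}_nF).$$

(b) *Suppose $\sum_n(n+1)\sup_{t\in J}\mu_t(\operatorname{osc}_nF)<\infty$ for an interval $J\subset I$. Then $t\mapsto\mu_t(F)$ is $C^1$ on $J$. For every $n_0$, its derivative $\dot\mu_t(F)$ satisfies*
$$|\dot\mu_t(F)|\le K(n_0+1)\mu_t(|F|)+2K\sum_{n\ge n_0}(n+2)\,\mu_t(\operatorname{osc}_nF).$$

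(c) *For $u\in C^1(M)$, the map $t\mapsto\rho_t(u)$ is $C^1$, with derivative $\dot\mu_t(u\circ\pi_t)+\mu_t(du(\partial_t\pi_t))$.*

*Proof.* (a) Let $\bar F$ be the $\mu_0$-conditional expectation of $F$ on $n$-cylinders. Then $\mu_0(\bar F)=\mu_0(F)$, $\mu_0(|\bar F|)\le\mu_0(|F|)$ and $|F-\bar F|\le\operatorname{osc}_nF$. Apply (1) to $\bar F$ and to $\operatorname{osc}_nF$.

(b) Choose a point in each cylinder, and let $F_n$ be the value of $F$ at the chosen point of each $n$-cylinder. Both $|F-F_n|$ and $|F_{n+1}-F_n|$ are at most $\operatorname{osc}_nF$. Hence
$$\mu_t(F)=\mu_t(F_{n_0})+\sum_{n\ge n_0}\mu_t(F_{n+1}-F_n).\tag{2}$$
By (1), the differentiated series converges uniformly and obeys the stated bound.

(c) We have $\operatorname{osc}_n(u\circ\pi_s)\le C\tau^n$ uniformly in $s$. So the differentiated series (2) for $F=u\circ\pi_s$ converges uniformly in $(t,s)$. Thus both partial derivatives of $(t,s)\mapsto\mu_t(u\circ\pi_s)$ are continuous. Restrict to $s=t$. ∎

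## 3. Proof of Theorem A

Let $\kappa:U\to\mathbb R^d$ be a smooth chart and let $0\le\chi\in C_c^\infty(U)$. Put $\nu_t=\kappa_*(\chi\rho_t)$. For a function $k$ on $\mathbb R^d$, write $k_\varepsilon=\varepsilon^{-d}k(\cdot/\varepsilon)$.

**Lemma 3.** *For a Schwartz function $k$, $0<\varepsilon\le1$ and $s,t\in I$,*
$$\big\||k_\varepsilon|*\nu_t\big\|_q\le CN_t(\varepsilon),\qquad\|k_\varepsilon*(\nu_t-\nu_s)\|_q\le C\,\frac{|t-s|}{\varepsilon}\,\sup_{t'\in I}N_{t'}(\varepsilon).$$

*Proof.* Let $Q\subset U$ be a compact neighbourhood of $\operatorname{supp}\chi$. Put $\bar\nu_t=\kappa_*(\rho_t|_Q)$ and $W(x)=(1+|x|)^{-d-1}$. The function $W$ is dominated by a summable combination of indicators of balls of a fixed small radius. Therefore
$$\|W_\varepsilon*\bar\nu_t\|_q\le CN_t(\varepsilon).\tag{3}$$
Since $|k|\le CW$, the first bound follows.

Fix $y\in\mathbb R^d$, and put
$$u(x)=\chi(x)k_\varepsilon(y-\kappa x),\qquad b(x)=\mathbf 1_Q(x)W_\varepsilon(y-\kappa x).$$
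There are $c,C>0$, independent of $y$ and $\varepsilon$, such that
$$|u(x')|+\varepsilon\|du(x')\|\le Cb(x)\qquad\text{whenever }d(x,x')\le c\varepsilon.$$
Let $n_0$ be the first integer for which our bound on cylinder diameters is at most $c\varepsilon$. Then $n_0\le C(1+|\log\varepsilon|)$, and
$$\operatorname{osc}_n(u\circ\pi_t)\le C\tau^{n-n_0}\,b\circ\pi_t\qquad(n\ge n_0).$$
Lemma 2(b) gives $|\dot\mu_t(u\circ\pi_t)|\le C(1+|\log\varepsilon|)\rho_t(b)$. The other term in Lemma 2(c) is at most $C\varepsilon^{-1}\rho_t(b)$. Hence
$$|\partial_t(k_\varepsilon*\nu_t)(y)|\le C\varepsilon^{-1}(W_\varepsilon*\bar\nu_t)(y).$$
Integrate in $t$, and apply Minkowski's inequality and (3). ∎

**Part 1.** By a partition of unity it suffices to treat $\theta=\chi\cdot(v\circ\kappa)$ with $v\in H^r_p(\mathbb R^d)$. Let $v=\sum_{j\ge0}\Delta_jv$ be the Littlewood–Paley decomposition. The block $\Delta_jv$ has frequencies in $\{|\xi|\le2^{j+1}\}$, and $\|\Delta_jv\|_p\le C2^{-jr}\|v\|_{H^r_p}$.

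Choose a real even Schwartz function $k$ with $\hat k=1$ on $\{|\xi|\le2\}$. Then $\Delta_jv=k_{2^{-j}}*\Delta_jv$. For $\sigma_p(I)<\sigma<r$, Lemma 3 and Hölder's inequality give
$$\nu_t(|\Delta_jv|)\le C2^{-j(r-\sigma)}\|v\|_{H^r_p},\qquad|(\nu_t-\nu_s)(\Delta_jv)|\le C2^j|t-s|\,2^{-j(r-\sigma)}\|v\|_{H^r_p}.\tag{4}$$

By the first bound, $\sum_j\Delta_jv$ converges $\nu_t$-almost everywhere and in $L^1(\nu_t)$. Its integral is the continuous extension of $\nu_t$ from smooth functions.

Choose $\sigma$ with $\alpha<r-\sigma$. Summing (4) and using $\min(1,2^j|t-s|)\le2^{j\alpha}|t-s|^\alpha$ gives the Hölder bound.

If $r>1+\sigma_p(I)$, choose $\sigma<r-1$. Each $\nu_t(\Delta_jv)$ is $C^1$ in $t$ by Lemma 2(c), and the derivatives are uniformly summable by (4). So the sum is $C^1$.

**Part 2.** Write $\|\cdot\|_*$ for the dual norm of $H^r_p(M)$, and $\sigma_0=\sigma_p(\rho)$. Fix finitely many charts and a subordinate partition of unity. For each chart and each coordinate direction, choose a smooth vector field on $M$ equal to the coordinate field near the support of the corresponding cutoff.

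*Claim.* For the flow $\Phi$ of one of these fields, the estimate
$$\|(\Phi_t)_*\rho-\rho\|_*=O(|t|^\alpha)\qquad(t\to0)\tag{5}$$
fails for every $\alpha>r-\sigma_0$.

Suppose not. Then (5) holds for all these flows with a common $\alpha\in(r-\sigma_0,\min(1,r))$. In one chart put $\nu=\kappa_*(\chi\rho)$, and let $\nu^z$ denote its translate by $z$. Let $\Phi$ correspond to the coordinate vector $e$. For smooth compactly supported $v$, put $\theta_t=(\chi\circ\Phi_{-t})\cdot(v\circ\kappa)$. For small $t$,
$$(\nu^{te}-\nu)(v)=((\Phi_t)_*\rho-\rho)(\theta_t)+\rho(\theta_t-\theta_0).$$
We have $\|\theta_t\|_{H^r_p}\le C\|v\|_{H^r_p}$ and $\|\theta_t-\theta_0\|_{H^r_p}\le C|t|\,\|v\|_{H^r_p}$. Combining the coordinate directions gives
$$\|\nu^z-\nu\|_{H^{-r}_q}\le C|z|^\alpha\qquad(z\in\mathbb R^d).$$

For $j\ge1$ the kernel of $\Delta_j$ has mean zero, so $\|\Delta_j\nu\|_{H^{-r}_q}\le C2^{-j\alpha}$. By frequency localisation, $\|\Delta_j\nu\|_q\le C2^{j(r-\alpha)}$.

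Take a Schwartz function $k\ge0$ that is positive on the closed unit ball and has Fourier support in that ball. Since $r>\alpha$,
$$2^{jd}\|\nu(B(\cdot,2^{-j}))\|_q\le C\|k_{2^{-j}}*\nu\|_q\le C\sum_{i\le j}\|\Delta_i\nu\|_q\le C2^{j(r-\alpha)}.$$
Summing over the charts gives $\sigma_0\le r-\alpha$, a contradiction. The claim follows.

Now $\rho_t^c=(\Phi_{ct})_*\rho_t$. Suppose that for two distinct values $c,c'$ the response is $O(|t|^\alpha)$ in the norm $\|\cdot\|_*$, for some $\alpha>r-\sigma_0$. The maps $(\Phi_s)_*$ are uniformly bounded for bounded $s$. So $\rho_t$ is within $O(|t|^\alpha)$ of both $(\Phi_{-ct})_*\rho$ and $(\Phi_{-c't})_*\rho$. This implies (5), which is false.

Thus, for all $c$ but at most one, the functionals $|t|^{-\alpha}(\rho_t^c-\rho)$ are unbounded as $t\to0$, for every $\alpha>r-\sigma_0$. Apply the Banach–Steinhaus theorem along a sequence $\alpha_n\downarrow r-\sigma_0$. ∎

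## 4. Proof of Theorem B

Ruelle's inequality for $f^{-1}$, together with $\operatorname{ent}(\rho)=\lambda^+(\rho)$, gives $\int L\,d\rho\le0$. Hence $s_p\ge0$ and $\mathcal J\le1$.

If $A^\varepsilon$ is the $\varepsilon$-neighbourhood of a Borel set $A$, then Fubini's theorem and Hölder's inequality give
$$\rho_t(A)\le C\varepsilon^{-d}\int_{A^\varepsilon}\rho_t(B(y,\varepsilon))\,dy\le C\operatorname{vol}(A^\varepsilon)^{1/p}N_t(\varepsilon).\tag{6}$$

In Lemma 4 and in Part 1 we suppress the parameter $t$. Put $\psi_N=\frac1N\log\|Df^N|_{E^s}\|$. For $x\in\Lambda$, write $x^-=f^{-n}x$ and
$$B(x;n,\ell,\delta)=\{y\in M:\ d(f^iy,f^ix)<\delta\text{ for }-n\le i\le\ell\}.$$

**Lemma 4.** *Fix $N\ge1$ and $\eta>0$, and put $\psi=\psi_N+\eta$. For each small enough $\delta$, the following hold for $B=B(x;n,\ell,\delta)$, with constants independent of $x,n,\ell,t$.*

(a) *$\rho(B)\asymp e^{S_{n+\ell}\varphi(x^-)}$ and $\operatorname{vol}(B)\asymp e^{S_nL(x^-)}\rho(B)$.*

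(b) *Each $y\in B$ is within $Ce^{S_n\psi(x^-)}$ of a point $z\in W^u_{\rm loc}(x)$ with $d(z,x)\le C\tau^\ell$.*

*Proof.* (a) The set $f^{-n}B$ is a forward Bowen ball. Its $\rho$-measure and its volume are both comparable to $e^{S_{n+\ell}\varphi(x^-)}$, by the Gibbs property [KH, §20.3] and the Bowen–Ruelle volume lemma [Bo, Lemma 4.7]. The constants depend on $\delta$, the Markov structure, the hyperbolicity constants and $C^2$ bounds, so they are uniform in $t$. Now use invariance of $\rho$ and bounded distortion of $\det Df^n$ on this ball.

(b) Since $\Lambda$ is an attractor, the local stable manifolds through $W^u_{\rm loc}(x^-)\subset\Lambda$ fill a neighbourhood of $x^-$ of uniform size. So $f^{-n}y$ lies on the local stable manifold of some $z^-\in W^u_{\rm loc}(x^-)$, at distance $O(\delta)$ from it. The orbits of $z^-$ and $x^-$ stay $O(\delta)$-close for $n+\ell$ steps. Hence $z=f^nz^-$ lies in $W^u_{\rm loc}(x)$, and $d(z,x)\le C\tau^\ell$.

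For small $\delta$ and $0\le i\le n$, the map $f^N$ multiplies lengths in the stable disc of radius $O(\delta)$ at $f^iz^-$ by at most $e^{N\psi(f^ix^-)}$. Cut $[0,n)$ into blocks of length $N$ and two shorter remainders, and multiply these bounds. The geometric mean over the $N$ possible offsets gives $d(y,z)\le Ce^{S_n\psi(x^-)}$. ∎

**Part 1.** By compactness of $I$, it suffices to prove the following: if $\sigma>s_p(f_{t_0})$, then $N_t(\varepsilon)\le C\varepsilon^{-\sigma}$ uniformly for $t$ near $t_0$.

At $t_0$, consider the functions
$$m\longmapsto\operatorname{ent}(m)+\int\big(\varphi-(q-1)L+q\sigma\psi_{2^i}\big)\,dm .$$
They are upper semicontinuous on a compact set. By subadditivity they decrease in $i$, and their limit is everywhere negative because $\sigma>s_p$. So they are everywhere negative for large $i$.

By the variational principle and continuity of pressure, there are $N$, $\eta>0$ and $c>0$ such that, for all $t$ near $t_0$,
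$$\psi:=\psi_N+\eta\le-c,\qquad P(\varphi+\Xi)\le-c,\qquad\text{where }\ \Xi=-(q-1)L+q\sigma\psi.$$
The Gibbs property then gives, uniformly in $t$,
$$\int e^{S_n\Xi}\,d\rho\le Ce^{nP(\varphi+\Xi)}\le Ce^{-cn}.$$

Fix a small $\varepsilon$, and choose $\ell$ with $\tau^\ell\le\varepsilon$. Let $\Lambda^{(n)}$ be the set of $x\in\Lambda$ for which $n$ is the first integer with $e^{S_n\psi(f^{-n}x)}\le\varepsilon$. These sets partition $\Lambda$, and $e^{S_n\psi(x^-)}\asymp\varepsilon$ on $\Lambda^{(n)}$.

Choose a maximal subset $\{x_i\}$ of $\Lambda^{(n)}$ that is $\delta$-separated over the times $-n,\dots,\ell$. The sets $B_i=B(x_i;n,\ell,\delta)$ cover $\Lambda^{(n)}$ and have diameter at most $C\varepsilon$. The sets $B_i'=B(x_i;n,\ell,\delta/2)$ are disjoint. Put
$$G=\sum_i\frac{\rho(B_i)}{\operatorname{vol}(B_i')}\mathbf 1_{B_i'}.$$
Then $\rho(\Lambda^{(n)}\cap B(y,\varepsilon))\le\int_{B(y,C\varepsilon)}G\,d\mathrm{vol}$. Averaging over balls is uniformly bounded on $L^q$, so Lemma 4 gives
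$$\begin{aligned}\big\|\varepsilon^{-d}\rho(\Lambda^{(n)}\cap B(\cdot,\varepsilon))\big\|_q^q&\le C\|G\|_q^q\le C\sum_i\rho(B_i')\,e^{-(q-1)S_nL(x_i^-)}\\&\le C\varepsilon^{-q\sigma}\sum_i\rho(B_i')\,e^{S_n\Xi(x_i^-)}\\&\le C\varepsilon^{-q\sigma}\int e^{S_n\Xi}\,d\rho\le C\varepsilon^{-q\sigma}e^{-cn}.\end{aligned}$$
The last line uses bounded distortion and invariance of $\rho$. Take $q$-th roots and sum over $n$.

**Part 2.** By conformality, $\lambda^s(m)=\int\psi_1\,dm$ and $\int L\,dm=\lambda^+(m)+d_s\lambda^s(m)$. Let $\sigma>\sigma_p(\rho)$. Put $\psi=\psi_1+\eta$, with $\eta$ so small that $S_n\psi\to-\infty$ uniformly.

Let $E\subset\Lambda$ be $\delta$-separated over the times $0,\dots,n$, with $\delta$ small and $n$ large. Split $E$ into $O(n^2)$ classes according to the integer parts $(i,j)$ of $(S_n\psi,S_n\varphi)$.

Consider a class with $Z$ elements $x$. Let $A$ be the union of the disjoint sets $B(f^nx;n,0,\delta/2)$, and let $\varepsilon=e^i$. By Lemma 4, $\rho(A)\ge cZe^j$, and $A$ lies within $C\varepsilon$ of $Z$ local unstable discs. Hence $\operatorname{vol}(A^\varepsilon)\le CZ\varepsilon^{d_s}$. Now (6) gives
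$$Ze^j\le C(Z\varepsilon^{d_s})^{1/p}\varepsilon^{-\sigma},\qquad\text{that is,}\qquad Ze^{qj+q(\sigma-d_s/p)i}\le C.$$
Summing over the classes,
$$\sum_{x\in E}\exp S_n\big(q\varphi+q(\sigma-d_s/p)\psi\big)(x)\le Cn^2.$$
By expansivity, this potential has nonpositive pressure. Apply the variational principle and let $\eta\to0$. For every $m$ we obtain
$$\tfrac1q\operatorname{ent}(m)-\lambda^+(m)+(\sigma-d_s/p)\lambda^s(m)\le0.$$
This rearranges to $\sigma\ge s_p(f)$. Part 1 gives the reverse inequality $\sigma_p(\rho)\le s_p(f)$.

**Part 3.** Let $\mathcal N(m)$ be the numerator in the definition of $s_p$. Then
$$\mathcal N(m)+b_p\lambda^s(m)=\tfrac1q\big(\operatorname{ent}(m)-\lambda^+(m)\big)+\tfrac1p\Big(\log\mathcal J-\int L\,dm\Big)+b_p\big(\lambda^s(m)-\log\nu_s\big).$$
All three terms are nonpositive, so $s_p\le b_p$.

Suppose $s_p=b_p$. The left side is upper semicontinuous with supremum $0$, so it vanishes at some $m$. The first term forces $m=\rho$. The second then shows that $\rho$ minimises $\int L\,dm$.

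If $L$ is not cohomologous to a constant, then $s\mapsto P(\varphi+sL)$ is strictly convex. Its derivative is $\int L\,dm_s$, where $m_s$ is the equilibrium state [PP, Chapter 4]. So $\int L\,dm_s<\int L\,d\rho$ for $s<0$, a contradiction. ∎

**Corollary 5.** *Let $d_s=1$ and $\gamma=\inf_m\lambda^+(m)/|\lambda^s(m)|>0$. Then $\underline d(z)\ge d_u+\gamma$ for every $z\in\Lambda$. Moreover, let $a$ be any regular value of $g\in C^2$, let $w\in C^1$, and let $0<\alpha<\gamma$. Then $R_w$ is $\alpha$-Hölder on a neighbourhood of $0$.*

*Proof.* Here $-\int L\,dm=|\lambda^s(m)|-\lambda^+(m)$, so $s_p\le(1-\gamma)/p$. Applying (6) to a ball gives $\underline d(z)\ge(d-1+\gamma)/p$. Let $p\to1$.

The observable $w\mathbf 1_{\{g>a\}}$ belongs to $H^r_p$ for all $r<1/p$ [BKL, Remark 2.3]. Its Littlewood–Paley series converges to it off $\{g=a\}$. By (6), this hypersurface is $\rho_t$-null for small $t$. So the pairing in Theorem A equals $R_w(t)$. Take $p$ close to $1$ and $r$ close to $1/p$. ∎

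## 5. Proof of Theorem C

Assume $(F_\alpha)$, and let $Q\subset O$ be compact. For small $\varepsilon$, choose $n$ with $\tau^n\asymp\varepsilon$. The $n$-cylinders meeting $Q\cap\{|g-a|\le\varepsilon\}$ lie in $Q'\cap\{|g-a|\le C\varepsilon\}$, where $Q'\subset O$ is a compact neighbourhood of $Q$. By (1),
$$\mu_t(Q\cap\{|g-a|\le\varepsilon\})\le C\varepsilon^{\alpha-K'|t|},\qquad K'=K/|\log\tau|.\tag{7}$$

From now on, $Q$ is a compact neighbourhood of $\operatorname{supp}w$ in $O$. Put $\theta=w\mathbf 1_{\{g>a\}}$. Then $R_w(t)-R_w(0)=E_1+E_2+E_3$, where
$$\begin{aligned}E_1&=\mu_t(\theta)-\mu_0(\theta),\\E_2&=\mu_t\big((w\circ h_t-w)\,\mathbf 1_{\{g\circ h_t>a\}}\big),\\E_3&=\mu_t\big(w\,(\mathbf 1_{\{g\circ h_t>a\}}-\mathbf 1_{\{g>a\}})\big).\end{aligned}$$

**Part 1.** For large $n$,
$$\operatorname{osc}_n\theta\le C\tau^n+C\mathbf 1_{Q\cap\{|g-a|\le C\tau^n\}}.$$
By (7), $\mu_t(\operatorname{osc}_n\theta)\le C\tau^{\alpha n/2}$ when $K'|t|\le\alpha/2$. Lemma 2(b) gives
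$$E_1=t\,\dot\mu_0(\theta)+o(t).$$

The two indicators in $E_3$ differ only where $|g-a|\le C|t|$. By (7), the part of this set in $Q$ has $\mu_t$-measure at most $C|t|^{\alpha-K'|t|}$. Since $|t|^{-K'|t|}\to1$, this is at most $C'|t|^\alpha$. So $|E_3|\le C|t|^\alpha$.

Next, $(w\circ h_t-w)/t\to dw(V)$ uniformly. The estimate just proved lets us replace the indicator in $E_2/t$ by $\mathbf 1_{\{g>a\}}$, with error $o(1)$. By (1), $\mu_t\to\mu_0$ weakly, and $dw(V)\mathbf 1_{\{g>a\}}$ is continuous $\mu_0$-almost everywhere. Thus
$$E_2=t\int_{\{g>a\}}dw(V)\,d\rho+o(t).$$
These three estimates prove Part 1.

**Part 2.** Assume $(S)$, and hence $(F_1)$. We must find the limit of $E_3/t$. For Lipschitz $u\ge0$ supported in $\operatorname{supp}w$, and $c\in\mathbb R$, put
$$F_t^{u,c}=u\,(\mathbf 1_{\{g+ct>a\}}-\mathbf 1_{\{g>a\}}).$$
By $(S)$,
$$\mu_0(F_t^{u,c})=D_u(a)-D_u(a-ct)=ct\,\rho^a(u)+o(t),\qquad\mu_0(|F^{u,c}_t|)\le C|t|.$$

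Choose $n$ with $\tau^n\asymp t^2$. Then $e^{K(n+1)|t|}\to1$, and
$$\operatorname{osc}_nF_t^{u,c}\le Ct^2+C\mathbf 1_{Q\cap\{|g-a|\le Ct^2\}}+C\mathbf 1_{Q\cap\{|g-a+ct|\le Ct^2\}}.$$
Take $\tilde u\in C_c(O)$ with $\tilde u\ge\mathbf 1_Q$. The last set has $\rho$-measure at most
$$D_{\tilde u}(a-ct+Ct^2)-D_{\tilde u}(a-ct-2Ct^2)=o(t),$$
by differentiability at $a$. The other set is the case $c=0$. Lemma 2(a) now gives
$$\mu_t(F_t^{u,c})/t\longrightarrow c\,\rho^a(u).\tag{8}$$

Fix $\eta>0$. Multiply the positive and negative parts of $w$ by a fine partition of unity. This writes $w=\sum_i\pm u_i$ as a finite sum, where the $u_i\ge0$ are Lipschitz, $\sum_i u_i=|w|$, and $|dg(V)-c_i|\le\eta$ on $\Lambda\cap\operatorname{supp}u_i$ for some constants $c_i$.

We have $g\circ h_t=g+t\,dg(V)+o(t)$ uniformly. So, for small $t$, the function $u_i(\mathbf 1_{\{g\circ h_t>a\}}-\mathbf 1_{\{g>a\}})$ lies between $F_t^{u_i,c_i-2\eta}$ and $F_t^{u_i,c_i+2\eta}$. By (8),
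$$\limsup_{t\to0}\Big|\frac{E_3}t-\int w\,dg(V)\,d\rho^a\Big|\le3\eta\,\rho^a(|w|).$$
Letting $\eta\to0$ proves differentiability.

It remains to identify $\dot\mu_0(\theta)$ in the mixing case. For locally constant $F$, the formula for the second derivative of pressure [PP, Chapter 4] gives
$$\dot\mu_0(F)=\sum_{k\in\mathbb Z}\operatorname{Cov}_{\mu_0}(F,\dot\varphi\circ T^k).$$
Apply this to each term of (2) with $F=\theta$. The oscillation bound from Part 1 and exponential mixing give $C_1>1$ and $\vartheta<1$ such that
$$|\operatorname{Cov}_{\mu_0}(F_{n+1}-F_n,\dot\varphi\circ T^k)|\le C\min\big(\tau^{n/2},\,C_1^n\vartheta^{|k|}\big).$$
The sum over $k$ is at most $C(n+1)\tau^{n/2}$. So the double series converges absolutely, and exchanging the sums gives the stated formula.

**Part 3.** Choose a $C^3$ vector field $X$ with $dg(X)=1$ near $\{g=a\}$, and let $\Phi_t$ be its flow. For the family $f_t=\Phi_t\circ f\circ\Phi_{-t}$ and small $t$,
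$$R_w(t)=\int_{\{g>a-t\}}w\circ\Phi_t\,d\rho.$$
Thus $R_w(\varepsilon)-R_w(-\varepsilon)$ differs from $D_w(a+\varepsilon)-D_w(a-\varepsilon)$ by at most $C\varepsilon$. Taking $w\ge\mathbf 1_Q$, for an arbitrary compact $Q\subset O$, shows that the bound in Part 1 implies $(F_\alpha)$.

If every $R_w$ is differentiable at $0$, then $(F_1)$ holds. In particular $\rho(O\cap\{g=a\})=0$, so
$$R_w(t)-R_w(0)=D_w(a)-D_w(a-t)+t\int_{\{g>a\}}dw(X)\,d\rho+o(t).$$
Hence $D_w$ is differentiable at $a$ for all $w\in C^1_c(O)$. By $(F_1)$, the difference quotients of $D_u$ at $a$ are bounded by $C_Q\|u\|_\infty$ when $\operatorname{supp}u\subset Q$. Uniform approximation gives $(S)$.

**Part 4.** Let $u_1=1,u_2,\dots$ be dense in $C(M)$. Each $D_{u_i}$ has bounded variation, so for almost every $a$ they are all differentiable at $a$. For any continuous $u$,
$$|D_{u-u_i}(b)-D_{u-u_i}(a)|\le\|u-u_i\|_\infty\,|D_1(b)-D_1(a)|.$$
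So $(S)$ holds at every such $a$.

Condition $(F_\alpha)$ fails exactly where the finite measure $g_*\rho$ has infinite upper $\alpha$-density. This set has zero $\alpha$-dimensional Hausdorff measure [M, Theorem 6.9]. ∎

## 6. Proof of Theorem D

Put $k=d_u$. Take $C^2$ coordinates in $\mathbb R^k\times\mathbb R^{d_s}$, centred at $z$, with $E^u(z)=\mathbb R^k\times\{0\}$.

We use the standard local description of the SRB measure [PS]. Near $z$, the attractor is a union of disjoint unstable graphs $x\mapsto(x,\Gamma_y(x))$, $|x|\le r_0$. They are indexed by $y=\Gamma_y(0)$ in a compact set $Y$, and $y\mapsto\Gamma_y$ is continuous in the $C^2$ topology. For $u$ supported in a small neighbourhood $U$ of $z$,
$$\int u\,d\rho=\int_Y\int u(x,\Gamma_y(x))\,\varrho(x,y)\,dx\,d\nu(y).\tag{9}$$
Here $\nu$ is a finite measure and $\varrho$ is continuous and positive. Put $g_y(x)=g(x,\Gamma_y(x))$. We shrink $r_0$, then $Y$ and $U$, as needed.

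### Transversal points

Suppose $dg_z|_{E^u}\ne0$. We may assume $|\partial_{x_1}g_y|\ge c>0$. In the inner integral of (9), replace the variable $x_1$ by $g_y(x)$. For $u\in C_c(U)$, this shows that the image of the inner measure under $g_y$ has a continuous density, bounded uniformly in $y$. By dominated convergence, $D_u$ is $C^1$. This proves Part 1.

### A criterion at a quadratic tangency

We may assume that all the Hessians $D^2g_y(x)$ are close to one invertible matrix. Then $g_y$ has a unique critical point $x_y$, which depends continuously on $y$. With $c_y=g_y(x_y)$,
$$|\nabla g_y(x)|\asymp|x-x_y|,\qquad|g_y(x)-c_y|\le C|x-x_y|^2.\tag{10}$$
Suppose that, for some $\delta\ge0$,
$$\nu\{y:|c_y-a|\le s\}\le Cs^\delta\qquad(s>0).\tag{11}$$

Consider the annulus $\eta\le|x-x_y|\le2\eta$, where $\eta\ge\sqrt\varepsilon$. Cover it by boundedly many cubes of side comparable to $\eta$, on each of which some partial derivative of $g_y$ has modulus at least $c\eta$. By Fubini's theorem, the part of the annulus where $|g_y-a|\le\varepsilon$ has volume at most $C\varepsilon\eta^{k-2}$. By (10), this part is empty unless $|c_y-a|\le C\eta^2$.

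The central ball $|x-x_y|\le\sqrt\varepsilon$ satisfies the same two bounds with $\eta=\sqrt\varepsilon$. So, for $R\ge\sqrt\varepsilon$,
$$\rho\big(U\cap\{|g-a|\le\varepsilon,\ |x-x_y|\le R\}\big)\le C\varepsilon\sum_{i\ge0:\ 2^i\sqrt\varepsilon\le R}(2^i\sqrt\varepsilon)^{\,k-2+2\delta}.\tag{12}$$

*If $k/2+\delta<1$*, the right side is at most $C\varepsilon^{k/2+\delta}$. So $(F_{k/2+\delta})$ holds near $z$.

*If $k/2+\delta>1$*, the right side is at most $C\varepsilon R^{k-2+2\delta}$, and $(S)$ holds near $z$. To see this, take $u\in C_c(U)$. Using a continuous cutoff, split $u|_\Lambda=u'+u''$, where $u'$ vanishes for $|x-x_y|\le R/2$ and $u''$ vanishes for $|x-x_y|\ge R$.

By Part 1 and a partition of unity, $D_{u'}$ is differentiable at $a$. By (12), the limit points of the difference quotients of $D_{u''}$ at $a$ have modulus at most $C\|u\|_\infty R^{k-2+2\delta}$. Since $R$ is arbitrarily small, the difference quotients of $D_u$ converge.

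Estimate (11) always holds with $\delta=0$. This settles the case $k\ge3$.

### The case $d_s=1$

Since $\ker dg_z=E^u(z)$, we may take $g-a$ as the last coordinate. Then $g_y=a+\Gamma_y$, with $\Gamma_0(0)=0$ and $\nabla\Gamma_0(0)=0$.

The leaves are disjoint, so $v=\Gamma_y-\Gamma_0$ has constant sign. Also $v(0)=y$, and $\omega_y:=\|D^2v\|_\infty\to0$ as $y\to0$. As in Glaeser's inequality, Taylor's formula and the constancy of sign give
$$|\nabla\Gamma_y(0)|=|\nabla v(0)|\le\frac{|y|}s+\frac{\omega_ys}2\qquad(0<s\le r_0).$$
Taking $s=A\sqrt{|y|}$ with $A$ arbitrarily large shows that $|\nabla\Gamma_y(0)|=o(\sqrt{|y|})$. By (10) at $x=0$,
$$c_y-a=y+O(|\nabla\Gamma_y(0)|^2)=y\,(1+o(1)).$$

The graphs are uniformly Lipschitz, so (9) gives, for small $s$,
$$C^{-1}\rho(B(z,s/C))\le s^k\,\nu\{|y|\le s\}\le C\rho(B(z,Cs)).\tag{13}$$
Therefore (11) holds for every $\delta$ with $0\le\delta<\underline d(z)-k$. By Corollary 5, $\underline d(z)-k>0$.

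For $k=2$, we can choose $\delta>0$, and the criterion gives $(S)$. This completes Part 2.

For $k=1$, the criterion gives $(F_\alpha)$ when $\alpha<\underline d(z)-\frac12$, and it gives $(S)$ when $\underline d(z)>\frac32$.

It remains to prove the negative statements for $k=1$. If $|y|\le\varepsilon$ and $|x|\le\sqrt\varepsilon$, then
$$|\Gamma_y(x)|\le|y|+|\nabla\Gamma_y(0)|\,|x|+C|x|^2\le C\varepsilon.$$
By (9) and (13), for any neighbourhood $Q$ of $z$ and small $\varepsilon$,
$$\rho(Q\cap\{|g-a|\le C\varepsilon\})\ge c\sqrt\varepsilon\,\nu\{|y|\le\varepsilon\}\ge c'\varepsilon^{-1/2}\rho(B(z,\varepsilon/C)).$$
So $(F_\alpha)$ near $z$ forces $\underline d(z)\ge\alpha+\frac12$. Since $(S)$ implies $(F_1)$, condition $(S)$ forces $\underline d(z)\ge\frac32$. ∎

Combining Theorem D with Corollary 5 gives an explicit criterion on surfaces. If $2\lambda^+(m)>|\lambda^s(m)|$ for every invariant measure $m$, then linear response holds at every threshold whose tangencies are all quadratic.
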